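\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title[The exact range of Landau's implication]{The exact range of Landau's implication PNT $\Rightarrow M(x)=o(x)$ for Beurling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Beurling generalized numbers the PNT does not imply the estimate $M(x)=o(x)$ for the Moebius sum. We determine where the implication stops. The one-sided bound $\pi(x)\le \Li(x)+cx/(\log x\log\log x)$ forces $M(x)=o(x)$ if $c\le1$, while for each $c>1$ it allows $M(x)/x$ to be unbounded. This comes from an integral test describing the possible sizes of $M$ under any regular majorant for $\psi$. For instance, $\psi(x)\le x$ alone gives $M(x)=o(x/\log\log x)$, and this is best possible. We also show that the PNT always yields $M(x)=o(N(x))$, with a sharp rate.
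\end{abstract}

\maketitle

\section{Introduction}

Landau derived the estimate $M(x)=o(x)$ for the sum of the Moebius function from the Prime Number Theorem (PNT) by a short real variable argument \cite[\S150]{landau}. His argument also uses the regular distribution of the integers. Beurling's generalized (g-)numbers allow one to ask how much of the conclusion is owed to the primes alone.

A discrete g-number system \cite{beurling,DZ} is given by an unbounded sequence $1<p_1\le p_2\le\dots$ of g-primes, with counting function $\pi$. The formal products of g-primes are the g-integers, counted by $N$. With $\Pi(x)=\sum_k\pi(x^{1/k})/k$ we have
\[
\dd N=\exp^*(\dd\Pi),\qquad \dd M=\exp^*(-\dd\Pi),\qquad
\psi(x)=\int_1^x\log t\,\dd\Pi(t),
\]
where $*$ is multiplicative convolution. These formulas define a g-number system for every non-decreasing right-continuous $\Pi$ with $\Pi(1)=0$. Our theorems hold in this generality, and our examples are discrete. The PNT is the relation $\psi(x)\sim x$.

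Debruyne, Diamond, and Vindas \cite[Thm.~2.1]{DDV} deduced $M(x)=o(x)$ from the PNT and $N(x)\ll x$. The same estimate follows from $\psi(x)\ll x$ and $N(x)\sim ax$ with $a>0$ \cite{DMV}. As for hypotheses on the primes alone, it holds under Diamond's $L^1$ condition \cite{diamond,KS,DV}, and also when the total variation of $\Pi-\Li$ on $[1,x]$ is $o(x/\log x)$ \cite{V1}. Vindas \cite{V2} has recently shown that the PNT by itself does not even give $M(x)=O(x)$.

Here we find the exact boundary between these positive and negative results, in terms of the size of the remainder in the PNT. It lies slightly beyond the $L^1$ range, and only an upper bound for the primes matters. If $\varepsilon(x)$ decreases to $0$ and $x(1+\varepsilon(x))$ increases, then the hypothesis $\psi(x)\le x(1+\varepsilon(x))$ implies $M(x)=o(x)$ if and only if
\[
\int_e^x\frac{\varepsilon(t)}{t\log t}\,\dd t\le\log\log\log x+O(1).
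\]
In Section \ref{sec:mean} we bound $M$ by a mean of the error in the PNT, and conclude that the PNT always implies $M(x)=o(N(x))$. In Section \ref{sec:one} we prove an integral test under one-sided hypotheses. The examples of Section \ref{sec:ex} show that both results are sharp. A Chebyshev upper bound is present throughout; we do not treat systems without one.

We write $\zeta(s)=\int_{1^-}^\infty x^{-s}\,\dd N(x)$ and
\[
M^*(x)=\sup_{1\le t\le x}|M(t)|,\qquad
P(x)=\exp\int_1^x\frac{\dd\Pi(t)}{t},\qquad
T(x)=\frac{xP(x)}{\log x}.
\]
Since $|\dd M|\le\dd N$, we have $M^*\le N$. When $\psi(x)\ll x$ we shall see that $N\ll T$, so $T$ is the trivial bound for $M$.

\section{Mean PNT hypothesis}\label{sec:mean}

Our first result says that $M$ improves on the trivial bound by a mean value of the relative error in the PNT.

\begin{theorem}\label{th:mean}
Suppose that, for some $B\ge1$,
\begin{equation}\label{eq:cheb}
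\psi(x)\le Bx,\qquad x\ge1.
\end{equation}
Then, for $x\ge16$,
\begin{equation}\label{eq:mean}
M^*(x)\ll_B\frac{T(x)}{\log\log x}
\left(1+\int_e^x\frac{|\psi(t)-t|}{t^2\log t}\,\dd t\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:N}
In every g-number system, the PNT implies $M(x)=o(N(x))$.
\end{corollary}

The corollary contains \cite[Thm.~2.1]{DDV}. It also explains the counterexample in \cite{V2}: under the PNT the Moebius function does cancel, and $M(x)=o(x)$ can fail only because there are too many integers. The corollary is a Beurling counterpart of Wirsing's comparison theorem for ordinary multiplicative functions \cite{wirsing}, and our use of Chebyshev's identity as an integral inequality follows his approach. The proof of $N\ll T$ below is the familiar one, cf.~\cite{HR}.

We need three lemmas. The first shows that cancellation achieved at one scale persists at all later scales. The other two produce cancellation at a single scale. In this section \eqref{eq:cheb} is assumed, and implied constants may depend on $B$.

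Let $R(u)=e^{-u}\psi(e^u)$ for $u\ge0$, and $R(u)=0$ for $u<0$. On $[0,\infty)$ define the measures
\[
\lambda(\dd u)=e^{-u}\dd\psi(e^u),\qquad
\fn(\dd u)=e^{-u}\dd N(e^u),\qquad
\fm(\dd u)=e^{-u}\dd M(e^u).
\]
Then $|\fm|\le\fn$, $\fn([0,u])\le P(e^u)$, $0\le R\le B$, and
\begin{equation}\label{eq:lambda}
0\le\lambda=\dd R+R\,\dd u\le \dd R+B\,\dd u.
\end{equation}
An integration by parts gives
\begin{equation}\label{eq:P}
\log\frac{P(e^u)}{P(e^v)}=\int_{(v,u]}\frac{\lambda(\dd z)}{z}
=\int_v^u\frac{R(z)}{z}\,\dd z+O(1),\qquad 1\le v\le u.
\end{equation}
Also, if $x\ge e$ and $\sigma=1/\log x$, then
\begin{equation}\label{eq:zeta}
\left|\log\frac{\zeta(1+\sigma)}{P(x)}\right|
\le\sigma\int_1^x\frac{\dd\psi(t)}{t}
+\sigma\int_x^\infty\frac{\dd\psi(t)}{t^{1+\sigma}}\ll1.
\end{equation}
Put $x_0=e^{2B+2}$.

\begin{lemma}\label{lem:mono}
We have $N(x)\ll T(x)$ for $x\ge e$. For $x\ge y\ge x_0$,
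\begin{equation}\label{eq:transfer}
\int_{1^-}^y\frac{\dd N(t)}{t}\gg P(y)
\qquad\text{and}\qquad
\frac{M^*(x)}{T(x)}\ll\frac1{P(y)}\int_1^y\frac{M^*(t)}{t^2}\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Chebyshev's identities are $\log t\,\dd N=\dd N*\dd\psi$ and $\log t\,\dd M=-\dd M*\dd\psi$. The second one integrates to
\begin{equation}\label{eq:ident}
M(z)\log z=\int_1^z\frac{M(t)}t\,\dd t-\int_1^zM(z/t)\,\dd\psi(t).
\end{equation}
For $z\le x$ we also have $|M(z)|\log(x/z)\le\int_z^xM^*(t)\,\dd t/t$. Add this to the bound given by \eqref{eq:ident}, and take the supremum over $z$. With $\psi_1(t)=\psi(t)+\log t$, we find that $H=M^*$ satisfies
\begin{equation}\label{eq:sub}
H(x)\log x\le\int_1^xH(x/t)\,\dd\psi_1(t)=\int_{1^-}^x\psi_1(x/t)\,\dd H(t).
\end{equation}
The function $H=N$ satisfies \eqref{eq:sub} with equality.

Let $H$ be either function, and set
\[
\widehat H(s)=\int_{1^-}^\infty t^{-s}\,\dd H(t),\qquad
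I(x)=\int_1^x\frac{H(t)}{t^{2}}\,\dd t .
\]
Multiply \eqref{eq:sub} by $x^{-s-1}$, with $s>1$, and integrate. The result is
\[
-\Big(\frac{\widehat H(s)}s\Big)'\le
\frac{\widehat H(s)}s\Big(\frac1s-\frac{\zeta'(s)}{\zeta(s)}\Big),
\]
which says that $\widehat H(s)/\zeta(s)$ is non-decreasing on $(1,\infty)$.

Since $\psi_1(t)\le(B+1)t$, inequality \eqref{eq:sub} also gives
\begin{equation}\label{eq:sub2}
H(x)\log x\le(B+1)\,x\int_{1^-}^x\frac{\dd H(t)}t=(B+1)\big(H(x)+xI(x)\big).
\end{equation}
By the first part of \eqref{eq:sub2} and by \eqref{eq:zeta},
\begin{equation}\label{eq:up}
\frac{H(x)}{T(x)}\ll\frac{\widehat H(1+1/\log x)}{\zeta(1+1/\log x)},\qquad x\ge e.
\end{equation}
In particular $N\ll T$.

For $t\ge x_0$, \eqref{eq:sub2} shows that $H(t)/t\le(2B+2)I(t)/\log t$. Hence $I(t)\le I(y)(\log t/\log y)^{2B+2}$ for $t\ge y\ge x_0$. With $\sigma=1/\log y$ it follows that
\begin{equation}\label{eq:down}
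\widehat H(1+\sigma)=(1+\sigma)\,\sigma\int_0^\infty I(e^v)e^{-\sigma v}\,\dd v\ll I(y).
\end{equation}
For $H=N$, this and \eqref{eq:zeta} give the first estimate in \eqref{eq:transfer}. For the second, take $H=M^*$ in \eqref{eq:up}, use the monotonicity of $\widehat H/\zeta$ to replace $x$ by $y$ on the right, and apply \eqref{eq:down} and \eqref{eq:zeta}.
\end{proof}

The measure $\lambda$ may sit exactly where the error in the PNT is largest. The next lemma shows that averaging the error against $\lambda$ nevertheless costs only a constant factor more than averaging it against Lebesgue measure. This is what makes our bounds sharp.

\begin{lemma}\label{lem:cross}
Let $0<\beta\le B$ and $r=R-\beta$. For all real $j$ and $z$,
\[
\int_{[j,j+1)}|r(z-v)|\,\lambda(\dd v)\le
3B\int_{j-1}^{j+2}\big(|r(v)|+|r(z-v)|\big)\,\dd v .
\]
\end{lemma}

\begin{proof}
We first claim that if $g$ is smooth, $|g|\le C$, and $g'\ge-C$, then
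\begin{equation}\label{eq:g}
\int_j^{j+1}|g|\,(g'+C)\le C\int_{j-1}^{j+2}|g|.
\end{equation}
Indeed, $g|g|/2$ is a primitive of $|g|g'$, so
\[
\int_j^{j+1}|g|\,g'\le\tfrac12g_+(j+1)^2+\tfrac12g_-(j)^2,
\]
where $g_\pm=\max(\pm g,0)$. For $t\ge0$ we have $g(j+1+t)\ge g(j+1)-Ct$ and $g(j-t)\le g(j)+Ct$. Since $|g|\le C$, the two terms on the right are therefore at most $C\int_{j+1}^{j+2}|g|$ and $C\int_{j-1}^j|g|$ respectively. This proves \eqref{eq:g}.

Now let $g_1,g_2$ be smooth and bounded by $B$ in modulus, with $g_1'\ge-B$ and $g_2'\le B$. The difference $g_3=g_1-g_2$ satisfies $0\le g_1'+B\le g_3'+2B$. Hence
\[
|g_2|\,(g_1'+B)\le|g_1|\,(g_1'+B)+|g_3|\,(g_3'+2B),
\]
and two applications of \eqref{eq:g} yield
\[
\int_j^{j+1}|g_2|\,(g_1'+B)\le3B\int_{j-1}^{j+2}(|g_1|+|g_2|).
\]

Let $\varphi_\epsilon$ be a smooth probability density supported in $[0,\epsilon]$. By \eqref{eq:lambda} we may take
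\[
g_1(v)=\int r(v-t)\varphi_\epsilon(t)\,\dd t,\qquad
g_2(v)=\int r(z-v+t)\varphi_\delta(t)\,\dd t,
\]
and then $g_1'(v)+B\ge\int\varphi_\epsilon(v-t)\,\lambda(\dd t)$. Letting $\epsilon\to0$, we get
\[
\int_{[j,j+1)}|g_2(v)|\,\lambda(\dd v)\le3B\int_{j-1}^{j+2}(|r|+|g_2|).
\]
As $\delta\to0$, right continuity gives $g_2(v)\to r(z-v)$ for every $v$, and dominated convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:key}
Let $1/B\le\beta\le B$, $0<\theta\le1$, and $y=e^U\ge x_0$. Suppose that
\begin{equation}\label{eq:growth}
P(e^v)\le A\,(v/U)^{2\theta},\qquad 1\le v\le U,
\end{equation}
and put
\[
\eta=U^{-\theta}\Big(1+\int_1^U|R(v)-\beta|\,v^{\theta-1}\,\dd v\Big).
\]
Then
\[
M^*(x)\ll_{B,\theta}\frac{\eta A}{P(y)}\,T(x)\qquad\text{for all }x\ge y.
\]
\end{lemma}

\begin{proof}
Write $r=R-\beta$, $a=AU^{-2\theta}$, and $\gamma=\eta U^\theta$, so that $a,\gamma\ge1$. Using \eqref{eq:P} and $|r|\le B$ near the endpoints, we have
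\begin{equation}\label{eq:sizes}
\fn([0,V])\ll aV^{2\theta},\qquad
\int_{-3}^{V+2}|r|\ll\gamma V^{1-\theta},\qquad 1\le V\le U+1 .
\end{equation}

Let $f(u)=e^{-u}M(e^u)$ and $F(u)=\int_0^uf$. Then $\fm([0,u])=f(u)+F(u)$. Dividing \eqref{eq:ident} by $z=e^u$ gives
\begin{equation}\label{eq:ode}
(u+\beta)f(u)+\beta F(u)=E(u),
\end{equation}
where
\[
E(u)=\int_{[0,u]}\big\{(u-v)e^{v-u}-r(u-v)\big\}\,\fm(\dd v).
\]
Thus $((u+\beta)^\beta F(u))'=(u+\beta)^{\beta-1}E(u)$ almost everywhere, and so
\[
|F(u)|\le\int_0^u\frac{|E(v)|}{v+\beta}\,\dd v.
\]
For integers $k\ge0$, let $f_k$ and $E_k$ be the suprema of $|f|$ and $|E|$ on $[k,k+1)$. By \eqref{eq:ode},
\begin{equation}\label{eq:fk}
f_k\ll\frac{E_k}{k+1}+\frac1{k+1}\sum_{i\le k}\frac{E_i}{i+1}.
\end{equation}

We shall show that
\begin{equation}\label{eq:Ek}
\sum_{k\le V}E_k\ll a\gamma V^{1+\theta},\qquad 1\le V\le U.
\end{equation}
The kernel $(u-v)e^{v-u}$ contributes $\ll\fn([0,V+1])\ll aV^{2\theta}$ to this sum. The kernel $r(u-v)$, restricted to $v<1$, contributes $\ll aV$. Both amounts are acceptable.

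For $v\ge1$ we use Chebyshev's identity, which says that $v\,\fn(\dd v)$ is the additive convolution of $\lambda$ and $\fn$. Let $\rho(z)=\int_{z-2}^{z+2}|r|$. For $u\in[k,k+1)$, we split the range of $s$ into the intervals $[j,j+1)$ and apply Lemma \ref{lem:cross} to get
\begin{align*}
\int_{[1,u]}|r(u-v)|\,\fn(\dd v)
&=\iint_{1\le s+t\le u}\frac{|r(u-t-s)|}{s+t}\,\lambda(\dd s)\,\fn(\dd t)\\
&\ll\sum_{j\ge0}\int_{j+t<k+1}\frac{\rho(j)+\rho(k-j-t)}{1+j+t}\,\fn(\dd t).
\end{align*}
The last expression does not depend on $u$. By \eqref{eq:sizes}, its sum over $k\le V$ is
\[
\ll\sum_{j\ge0}\int_{j+t<V+1}\frac{V\rho(j)+\gamma V^{1-\theta}}{1+j+t}\,\fn(\dd t).
\]
By \eqref{eq:sizes} again, the part with $Y\le1+j+t<2Y$ is
\[
\ll a\gamma\,(VY^\theta+V^{1-\theta}Y^{2\theta}).
\]
Summing over the powers of two $Y\le V+2$ proves \eqref{eq:Ek}.

Partial summation now gives $\sum_{k\le V}E_k/(k+1)\ll a\gamma V^\theta$. It follows from \eqref{eq:fk} that $\sum_{k\le U}f_k\ll a\gamma U^\theta=\eta A$. Finally, $M^*(e^u)\le\sum_{k\le u}e^{k+1}f_k$, so
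\[
\int_1^y\frac{M^*(t)}{t^2}\,\dd t\le e\sum_{k\le U}f_k\ll\eta A .
\]
The lemma follows from \eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
Let $K$ be the integral in \eqref{eq:mean}, and put
\[
k=\lfloor\log\log x\rfloor,\qquad \tau=\frac{4(1+K)}k,\qquad
\kappa_l=\int_{e^{l-1}}^{e^l}\frac{|R(v)-1|}{v}\,\dd v .
\]
Then $\kappa_1+\dots+\kappa_k\le K$. We must show that $M^*(x)\ll\tau T(x)$. Since $M^*\ll T$, we may assume that $\tau\le1/2$ and that $k$ is large in terms of $B$.

Call an index $i\le k$ bad if $\kappa_{j+1}+\dots+\kappa_i>\tau(i-j)$ for some $0\le j<i$. Starting from the largest bad index and moving down, we can cover all bad indices by disjoint blocks $(j,i]$ of this kind. So there are at most $K/\tau<k/4$ bad indices, and some $i\in[k/2,k]$ is not bad.

Take $U=e^i$, $y=e^U$, $\beta=1$, and $\theta=1/4$ in Lemma \ref{lem:key}. Since $\tau\le1/2$, formula \eqref{eq:P} gives
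\[
\log\frac{P(y)}{P(e^v)}\ge\frac12\log\frac Uv-O(1),\qquad1\le v\le U.
\]
Thus \eqref{eq:growth} holds with $A\ll P(y)$. Also $\kappa_l\le\tau(i-l+1)$ for $l\le i$, whence
\[
\eta\ll e^{-i/4}+\sum_{l\le i}e^{-(i-l)/4}\kappa_l\ll e^{-k/8}+\tau\ll\tau .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:N}]
Under the PNT, \eqref{eq:cheb} holds for some $B$, and the integral in \eqref{eq:mean} is $o(\log\log x)$. Hence $M(x)=o(T(x))$. For large $x$, Chebyshev's identity, \eqref{eq:transfer}, and \eqref{eq:P} give
\[
N(x)\log x\ge\int_{1^-}^{\sqrt x}\psi(x/t)\,\dd N(t)\gg xP(\sqrt x)\gg xP(x),
\]
that is, $T(x)\ll N(x)$.
\end{proof}

\section{One-sided hypothesis}\label{sec:one}

Suppose now that only an upper bound for $\psi$ is known. If $\psi$ stays close to its majorant, the primes are regular and $M$ cancels. If it falls short, there are fewer integers to sum over. The next theorem gives the exact balance between these two effects.

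Call a function $\Psi$ on $[1,\infty)$ a \emph{regular majorant} if it is non-decreasing and $\Psi(x)/x$ is non-increasing with a positive limit. Set
\[
T_\Psi(x)=\frac{x}{\log x}\exp\int_e^x\frac{\Psi(t)}{t^2\log t}\,\dd t .
\]

\begin{theorem}\label{th:one}
Let $\Psi$ be a regular majorant.
\begin{enumerate}
\item[(i)] If a g-number system satisfies $\psi(x)\le\Psi(x)$ for all large $x$, then $M^*(x)\le w(x)T_\Psi(x)$ for $x\ge e$, where $w$ is a non-increasing function with
\begin{equation}\label{eq:test}
\int_e^\infty\frac{w(x)}{x\log x}\,\dd x<\infty .
\end{equation}
In particular, $M(x)=o(T_\Psi(x)/\log\log x)$.
\item[(ii)] Conversely, let $w$ be any positive non-increasing function satisfying \eqref{eq:test}. Then there is a discrete system with $\psi(x)\sim\Psi(x)$ such that, for all large $x$,
\[
\psi(x)\le\Psi(x)\qquad\text{and}\qquad
\sup_{x/e\le t\le x}|M(t)|\gg w(x)T_\Psi(x).
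\]
\end{enumerate}
\end{theorem}

For $\Psi(x)=bx$ we have $T_\Psi(x)=x\log^{b-1}x$, and we obtain the full effect of a Chebyshev upper bound.

\begin{corollary}\label{cor:cheb}
If $b>0$ and $\psi(x)\le bx$ for all large $x$, then
\[
M(x)=o\Big(\frac{x\log^{b-1}x}{\log\log x}\Big).
\]
\end{corollary}

The $o$ here can tend to zero arbitrarily slowly along a sequence; see Example \ref{ex:threshold}. Our main application is the following criterion, which also covers Landau's sharper relation for $m(x)=\int_{1^-}^x\dd M(t)/t$.

\begin{corollary}\label{cor:crit}
For a regular majorant with $\Psi(x)\sim x$, the following are equivalent.
\begin{enumerate}
\item[(a)] As $x\to\infty$,
\[
\int_e^x\frac{\Psi(t)-t}{t^2\log t}\,\dd t\le\log\log\log x+O(1).
\]
\item[(b)] Every system with $\psi(x)\le\Psi(x)$ for large $x$ has $M(x)=o(x)$.
\item[(c)] Every such system that satisfies the PNT has $m(x)=o(1)$.
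\item[(d)] Every such system that is discrete and satisfies the PNT has $M(x)=O(x)$.
\end{enumerate}
\end{corollary}

The $L^1$ condition used in \cite{KS,DV} corresponds to the boundedness of the integral in (a). On the scale of explicit remainders, the boundary falls at a single value of a constant.

\begin{corollary}\label{cor:c}
If a discrete system satisfies
\begin{equation}\label{eq:c}
\pi(x)\le\Li(x)+\frac{c\,x}{\log x\,\log\log x}
\end{equation}
for all large $x$, with $c\le1$, then $M(x)=o(x)$. For every $c>1$ there is a discrete system satisfying both \eqref{eq:c} and $\pi(x)\ge\Li(x)$ for large $x$, for which $M(x)/x$ is unbounded.
\end{corollary}

The assertions about $m$ need one more lemma.

\begin{lemma}\label{lem:m}
Under the PNT, $M(x)=o(x)$ and $m(x)=o(1)$ are equivalent.
\end{lemma}

\begin{proof}
The second relation gives the first by partial summation. For the converse, use \eqref{eq:ode} with $\beta=1$. Its left side is $((u+1)F(u))'$, so
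\[
(u+1)F(u)=\int_0^u\big\{ve^{-v}+1-R(v)\big\}\,m(e^{u-v})\,\dd v .
\]
We have $R(v)\to1$, $f(u)\to0$, and $m(e^u)=f(u)+F(u)$. Therefore
\[
|m(x)|\le o(1)+o(1)\sup_{t\le x}|m(t)|.
\]
This shows first that $m$ is bounded, and then that it tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Part (ii) is Example \ref{ex:converse}. We prove (i), letting implied constants depend on the system and on $\Psi$.

Let $b(u)=e^{-u}\Psi(e^u)$, with limit $b_\infty>0$. Choose $B$ so that \eqref{eq:cheb} holds and $1/B\le b(u)\le B$, and let $\theta=\min(1,b_\infty/3)$. For $u\ge1$ define
\[
Q(u)=\exp\int_1^u\frac{b(v)}v\,\dd v,\qquad
D(u)=\int_1^u\frac{|b(v)-R(v)|}v\,\dd v .
\]
Since $R(v)\le b(v)$ for large $v$, formula \eqref{eq:P} gives
\begin{equation}\label{eq:PQ}
P(e^u)\asymp Q(u)e^{-D(u)},\qquad T(e^u)\asymp T_\Psi(e^u)e^{-D(u)} .
\end{equation}
For integers $i\ge0$ let $D_i=D(e^i)$, and for $i\ge1$ let
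\[
\delta_i=D_i-D_{i-1},\qquad b_i=b(e^{i-1})-b(e^i).
\]
Then $0\le\delta_i\le B$, $b_i\ge0$, and $\sum b_i\le B$.

We apply Lemma \ref{lem:key} with $U=e^k$, where $k$ is a large integer, and with $\beta=b(U)$. For $1\le v\le U$ we have $Q(v)\le Q(U)(v/U)^{3\theta}$. So by \eqref{eq:PQ}, condition \eqref{eq:growth} holds with
\[
A\ll Q(U)\,\alpha_k,\qquad\text{where}\quad
\alpha_k=\sum_{s=0}^ke^{-\theta s}e^{-D_{k-s}}\ll1 .
\]
For $e^{i-1}\le v\le e^i$ and $1\le i\le k$,
\[
|R(v)-\beta|\le|R(v)-b(v)|+b_i+\dots+b_k .
\]
Hence $\eta\ll\eta_k$, where
\[
\eta_k=e^{-\theta k}+\sum_{i=1}^ke^{-\theta(k-i)}(\delta_i+b_i).
\]
The lemma and \eqref{eq:PQ} now give, for all $x\ge\exp(e^k)$,
\[
M^*(x)\ll\alpha_k\eta_k\,e^{D(U)-D(\log x)}\,T_\Psi(x)\le\alpha_k\eta_k\,T_\Psi(x).
\]

Let $w(x)=\sup_{t\ge x}M^*(t)/T_\Psi(t)$. This function is non-increasing, and $w(\exp(e^k))\ll\alpha_k\eta_k$. So \eqref{eq:test} will follow once we show that $\sum_k\alpha_k\eta_k$ converges.

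The terms $e^{-\theta k}$ and $b_i$ in $\eta_k$ contribute a finite amount, because $\alpha_k\ll1$. For the terms $\delta_i$, note that $D_{k-s}\ge(D_i-Bs)_+$ whenever $i\le k$ and $s\le k$. Summing first over $k\ge i$, we see that these terms contribute
\begin{align*}
\ll\sum_{s\ge0}e^{-\theta s}\sum_{i\ge1}\delta_i\,e^{-(D_i-Bs)_+}
&\le\sum_{s\ge0}e^{-\theta s}\int_0^\infty e^{-(z-Bs)_+}\,\dd z\\
&=\sum_{s\ge0}e^{-\theta s}(1+Bs)<\infty .
\end{align*}
This proves \eqref{eq:test}. As a function of $L=\log\log x$, $w$ is non-increasing and integrable, so it is $o(1/L)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:crit} and \ref{cor:c}]
Condition (a) says that $T_\Psi(x)\ll x\log\log x$, so it implies (b) by Theorem \ref{th:one}(i). Lemma \ref{lem:m} gives (b)$\Rightarrow$(c)$\Rightarrow$(d). Example \ref{ex:threshold} shows that (d) fails when (a) fails.

If \eqref{eq:c} holds with $c\le1$, then for large $x$
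\[
\psi(x)\le\pi(x)\log x\le x\Big(1+\frac1{\log\log x}+\frac2{\log x}\Big).
\]
For large $x$ the right side agrees with a regular majorant satisfying (a). The case $c>1$ is also in Example \ref{ex:threshold}.
\end{proof}

\section{Three examples}\label{sec:ex}

The first example proves Theorem \ref{th:one}(ii), and the second locates the thresholds in its corollaries. The third shows that Theorem \ref{th:mean} is sharp and that the hypothesis $N(x)\ll x$ in \cite[Thm.~2.1]{DDV} cannot be replaced by any weaker growth bound.

In all three, the logarithms of the primes are odd multiples of a small step. A fixed step occurs in \cite[Example~4.2]{DDV}. The idea of concentrating the primes near the minima of $\cos(\tau\log x)$, with $\tau$ growing so that the PNT survives, is that of \cite{V2}. We take the steps to be powers of $1/3$. An odd multiple of one step is then an odd multiple of every later step, so the earlier primes cause no cancellation at all.

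\begin{lemma}\label{lem:build}
Let $\Phi$ be non-decreasing on $[1,\infty)$ with Lipschitz constant $B$, and suppose that $\Phi(1)=0$ and $\Phi(x)\sim\beta x$ with $\beta>0$. Let $w\colon[e,\infty)\to(0,1]$ be non-increasing with limit $0$, and let $w(x)\log x$ be non-decreasing. Then there is a discrete system such that, for all large $x$,
\begin{gather}
|\psi(x)-\Phi(x)|\le11B\,x\,w(x),\label{eq:b1}\\
P(x)\asymp\exp\int_e^x\frac{\dd\Phi(t)}{t\log t},\label{eq:b2}\\
\sup_{x/e\le t\le x}|M(t)|\gg w(x)T(x).\label{eq:b3}
\end{gather}
\end{lemma}

\begin{proof}
Write $x=e^u$ and $\omega(u)=w(e^u)$. Then $\omega(u)\gg1/u$, and $\omega(u/2)\le2\omega(u)$ for $u\ge2$. Let $\ell(u)$ be the largest number $3^{-j}$, with $j$ a non-negative integer, that does not exceed $\omega(u)$. Define
\[
\Gamma=\{v\ge1:\ v/\ell(v)\text{ is an odd integer}\}.
\]
Every point of $\Gamma\cap[1,u]$ is an odd multiple of $\ell(u)$; in particular, $\Gamma$ is locally finite. Also, every odd multiple of $\ell(u/2)$ exceeding $u/2$ belongs to $\Gamma$. Hence $\Gamma$ meets $(u-4\omega(u),u]$ for each $u\ge4$.

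Let
\[
S_0(u)=\int_1^{e^u}\frac{\dd\Phi(t)}t,\qquad S(u)=\sum_{p\le e^u}\frac{\log p}p .
\]
Go through the points $v\in\Gamma$ in increasing order. At each one, take as many g-primes equal to $e^v$ as the condition $S(v)\le S_0(v)$ allows. Then $\Delta=S_0-S$ is non-negative, and $\Delta(v)<ve^{-v}$ on $\Gamma$. Since $S_0$ has Lipschitz constant $B$, we get $\Delta(u)\le5B\omega(u)$ for large $u$.

With $\vartheta(x)=\sum_{p\le x}\log p$, integration by parts gives
\[
\vartheta(x)-\Phi(x)=\int_0^ue^v\Delta(v)\,\dd v-e^u\Delta(u).
\]
The right side is a difference of two non-negative terms, each at most $10Bx\,\omega(u)+O(\sqrt x)$. As $\psi(x)-\vartheta(x)\ll\sqrt x\log x$, we obtain \eqref{eq:b1}. Since $\Delta$ is bounded,
\[
\sum_{p\le x}\frac1p=\int_1^u\frac{\dd S_0(v)}v+O(1).
\]
The higher prime powers contribute $O(1)$ to $\log P(x)$, so \eqref{eq:b2} follows.

To prove \eqref{eq:b3}, consider the products $pn$, where $n\le x^{1/3}$ is a squarefree g-integer and $x/(en)<p\le x/n$. Here g-primes of equal value count as different primes. For large $x$ these products are distinct squarefree g-integers in $(x/e,x]$. Since $\vartheta(t)\sim\beta t$, their number is
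\[
\gg\frac{x}{\log x}\sum_{\substack{n\le x^{1/3}\\ n\text{ squarefree}}}\frac1n
\ge\frac{x}{\zeta(2)\log x}\sum_{n\le x^{1/3}}\frac1n\gg T(x),
\]
by \eqref{eq:transfer} and \eqref{eq:P}.

Let $\ell=\ell(u)$. All g-integers in $(x/e,x]$ have the form $e^{k\ell}$, and only $1/\ell$ integers $k$ are possible. So one such value is taken by $\gg\ell\,T(x)$ squarefree g-integers. The logarithm of each of their prime factors is an odd multiple of $\ell$, so they all have the Moebius value $(-1)^k$. Thus $M$ has a jump of size $\gg\ell\,T(x)$ in $(x/e,x]$. Since $\ell>w(x)/3$, this proves \eqref{eq:b3}.
\end{proof}

\begin{example}\label{ex:converse}
Let $\Psi$ and $w$ be as in Theorem \ref{th:one}(ii). We first regularize $w$. Write $w(x)=h(\log\log x)$, put $h(L)=h(0)$ for $L<0$, and set
\[
\tilde h(L)=\sup_{s\ge0}e^{-s}h(L-s).
\]
Then $\tilde h\ge h$, the function $\tilde h$ is non-increasing, and $e^L\tilde h(L)$ is non-decreasing. It is integrable on $[0,\infty)$, because $\tilde h(L)\le\sum_{j\ge0}e^{-j}h(L-j-1)$. So we may assume that $w(x)\log x$ is non-decreasing.

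Let $B=\Psi(1)$, $b_\infty=\lim\Psi(x)/x$, and $C=12B/b_\infty$. Since $\Psi$ is non-decreasing and $\Psi(x)/x$ is non-increasing, $\Psi$ has Lipschitz constant $B$. Multiplying $w$ by a constant, we may assume that $Cw\le1/2$. Extend $w$ to $[1,e]$ by the value $w(e)$, and apply Lemma \ref{lem:build} to
\[
\Phi(x)=\int_1^x(1-Cw(t))\,\dd\Psi(t).
\]

We have $\Phi(x)\le(1-Cw(x))\Psi(x)\le\Psi(x)-12Bxw(x)$, so \eqref{eq:b1} gives $\psi(x)\le\Psi(x)$ for large $x$. Also $\int_1^xw\,\dd\Psi\ll\sqrt x+xw(\sqrt x)\ll xw(x)$, so
\begin{equation}\label{eq:close}
\psi(x)=\Psi(x)+O(xw(x)).
\end{equation}
Finally, by \eqref{eq:test} and an integration by parts,
\[
\int_e^x\frac{\dd\Phi(t)}{t\log t}=\int_e^x\frac{\Psi(t)}{t^2\log t}\,\dd t+O(1).
\]
Thus $T\asymp T_\Psi$ by \eqref{eq:b2}, and \eqref{eq:b3} is the required lower bound.
\end{example}

\begin{example}\label{ex:threshold}
Let $16\le x_1<x_2<\dots$ tend to infinity. The function
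\[
w(x)=\sum_{j:\ x_j\ge x}\frac{2^{-j}}{\log\log x_j}
\]
is positive, non-increasing, and satisfies \eqref{eq:test}. Example \ref{ex:converse} gives a system with
\[
\sup_{x_j/e\le t\le x_j}|M(t)|\gg\frac{2^{-j}\,T_\Psi(x_j)}{\log\log x_j}.
\]
The $x_j$ may be as sparse as we please, so no rate can be attached to the $o$ in Corollary \ref{cor:cheb}. If condition (a) of Corollary \ref{cor:crit} fails, choose the $x_j$ so that $T_\Psi(x_j)\ge4^jx_j\log\log x_j$. The resulting system satisfies the PNT, and $M(x)/x$ is unbounded.

For an explicit case, let $1<c''<c'<c$. Take a regular majorant equal to $x(1+c'/\log\log x)$ for large $x$, so that $T_\Psi(x)\asymp x(\log\log x)^{c'}$. Take $w(x)=(1+\log\log x)^{-c''}$, which the regularization above changes only by a bounded factor. By \eqref{eq:close} and partial summation,
\[
\pi(x)=\Li(x)+\frac{(c'+o(1))\,x}{\log x\,\log\log x},
\]
while $M^*(x)\gg x(\log\log x)^{c'-c''}$. This completes the proof of Corollary \ref{cor:c}.
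\end{example}

\begin{example}\label{ex:mean}
Apply Lemma \ref{lem:build} with $\Phi(x)=x-1$ and $w(x)=(1+\log\log x)^{-c}$, where $0<c<1$. Then $T(x)\asymp x$, the integral in \eqref{eq:mean} is $O((\log\log x)^{1-c})$, and $M^*(x)\gg x(\log\log x)^{-c}$. So the two sides of \eqref{eq:mean} have the same order for all large $x$.

Now let $g(x)\to\infty$ arbitrarily slowly. Choose $x_1\ge e$ and $x_{j+1}\ge x_j^{\,e}$ so that $g(x)\ge j$ for $x\ge x_j$. Let $\varepsilon(t)=1/j$ on $[x_j,x_j^{\,e})$, and $\varepsilon(t)=0$ elsewhere. Then
\[
G(x)=\exp\int_e^x\frac{\varepsilon(t)}{t\log t}\,\dd t
\]
satisfies $G(x)\asymp j$ on $[x_j,x_{j+1})$. Hence $G(x)\to\infty$ and $G(x)\ll g(x)$. Since $\varepsilon\le1$, Lemma \ref{lem:build} applies to $\Phi(x)=\int_1^x(1+\varepsilon(t))\,\dd t$ and $w=G^{-1/2}$. It gives a discrete system satisfying the PNT, with $T(x)\asymp xG(x)$. For this system
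\[
N(x)\ll x\,g(x)\qquad\text{and}\qquad\limsup_{x\to\infty}\frac{|M(x)|}x=\infty .
\]
\end{example}

\end{document}
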